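\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\qa}{q_{\mathrm{AMP}}}
\newcommand{\qi}{q_{\mathrm{IT}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}

\title{Estimating Weak Signals from Heavy-Tailed Noise\\ via Any Low-Degree Gaussian Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

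\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a signal with small entries, each observed once in independent noise of which only a bound on the variance is known. Algorithms designed for Gaussian noise can fail completely in this setting, and replacements have been built one problem at a time.

We give a black-box reduction that applies to every such problem. It turns any degree-$D$ polynomial estimator for subgaussian noise into an estimator with asymptotically the same mean squared error under every noise of the same variance. The noise distribution may be unknown and may depend on the signal. For signals of bounded $\ell_4$ norm, it is enough that the polynomial works for exactly Gaussian noise. The reduction evaluates the polynomial $2^{O(D)}$ times, so it preserves polynomial running time at logarithmic degree. We prove that $2^{\Omega(D)}$ evaluations are necessary.

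For spiked Wigner matrices with any bounded prior and only two noise moments, we obtain a polynomial-time algorithm that attains the error of Bayes-optimal approximate message passing, and we determine the exact minimax error. We also transfer low-degree algorithms for Gaussian tensor PCA to heavy-tailed tensors and to sparse noisy XOR, keeping both the order and the signal-to-noise ratio.
\end{abstract}

\section{Introduction}

Much is known about finding a weak signal in a large array of Gaussian noise. For spiked matrices, both the smallest possible error and the error of the best known efficient algorithm are known exactly \cite{LM19,MV21}. The algorithms behind such results are fragile. A few very large entries can take over the spectrum of a matrix and destroy the central limit behaviour on which message passing relies.

Ding, Hopkins and Steurer \cite{DHS20} showed that part of the Gaussian picture survives when the noise has only two moments. By counting self-avoiding walks, they achieve nontrivial correlation with a rank-one spike down to the Gaussian spectral threshold, and they treat spiked tensors with a second family of subgraphs. Each result needs its own polynomial and its own combinatorial analysis, and the optimal accuracy for matrices was left open. We consider a problem that contains both of their models.

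\begin{problem}[Additive model with two moments]\label{prob}
Let $X\in\R^N$ be an unknown fixed signal, $N\ge2$. We observe $Y=X+W$, where the entries $W_e$ are independent with mean zero and variance at most $1$. Their distributions are unknown and may depend on $e$, $N$ and $X$. Estimate a target $\tau=\tau(X)\in\R^d$ in mean squared error.
\end{problem}

Testing is the case $\tau\in\{0,1\}$. Very sparse observation models are also included: $Y_e$ may equal $1/X_e$ with probability $X_e^2$ and be zero otherwise, as in matrix or tensor completion. The data therefore need not resemble Gaussian data at all.

\begin{quote}
\emph{Main Question: Does an efficient algorithm for Gaussian noise imply an equally accurate efficient algorithm for all noise of the same variance?}
\end{quote}

\subsection{Our Contributions}

We answer this question affirmatively for weak signals and for algorithms that evaluate a polynomial of logarithmic degree. This class contains subgraph counting, spectral methods with a constant relative gap, and message passing started from a spectral estimate. We also show that no black-box reduction can go beyond logarithmic degree.

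Throughout, $G$ is a standard Gaussian vector or scalar, and $c_0,C>0$ are absolute constants. Algorithms use real arithmetic and may sample Gaussians. We call $(X,W)$ \emph{admissible} if
\[
\|X\|_\infty\le c_0/\sqrt{\log N}\qquad\text{and}\qquad \E W_e^2\le 1-6X_e^2\quad\text{for all } e .
\]
The second condition is only a normalization. If $\|X\|_\infty\le\lambda$ in Problem~\ref{prob}, it holds after $Y$ is multiplied by $(1+6\lambda^2)^{-1/2}=1-O(\lambda^2)$.

\medskip\noindent\textbf{From Light Tails to Heavy Tails:} Our first theorem assumes nothing about the structure of the signal or of the polynomial.

\begin{theorem}\label{thm:sub}
There is a randomized algorithm that receives $Y$, an integer $D\ge1$, a number $\eps\in(0,1)$, and an evaluation oracle for a polynomial map $f:\R^N\to\R^d$ of degree at most $D$. It makes at most $C^D/\eps$ oracle calls, with $O(N+d+D)$ further operations per call. For every admissible $(X,W)$ and every $\tau\in\R^d$, its output $\hat f$ satisfies
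\[
\E\|\hat f-\tau\|^2\le\Big(1+\frac1N+\eps\Big)\,\E\|f(X+W^\flat)-\tau\|^2 .
\]
Here $W^\flat$ has independent mean-zero entries of variance at most $1$, its law depends only on $X$, and the density of each $X_e+W_e^\flat$ lies between $\frac12$ and $\frac32$ times the standard Gaussian density.
\end{theorem}

Thus a risk bound for $f$ under subgaussian noise holds for $\hat f$ under two moments, with the same leading constant. When $X$ has bounded $\ell_4$ norm, an analysis of $f$ under exactly Gaussian noise is enough.

\begin{theorem}\label{thm:gauss}
Suppose in addition that $\sum_eX_e^4\le\kappa$. With at most $C^De^\kappa/\eps$ oracle calls, the same algorithm satisfies, for every $r\ge0$,
\[
\E\|\hat f-\tau\|^2\le\Big(1+\frac1N+\eps\Big)(r+e^{\kappa}\eta)^2,
\qquad\text{where}\quad \eta^2=\E\big(\|f(X+G)-\tau\|-r\big)_+^2 .
\]
If computation is unrestricted, the bounds of both theorems can be attained with $\eps=0$ for every measurable $f$ of at most polynomial growth.
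\end{theorem}

For $\kappa=O(1)$, if the Gaussian loss $\|f(X+G)-\tau\|^2$ converges in $L^1$ to a constant, then $\hat f$ attains that constant. In particular, every polynomial test with $\E(f(X+G)-\tau)^2\to0$ transfers. For $\kappa=o(1)$ we may take $r=0$, and no concentration is needed. Example~\ref{ex:kappa} shows that such statements become false when $\kappa\to\infty$.

\medskip\noindent\textbf{Optimality of the Reduction:} The exponential dependence on the degree cannot be avoided.

\begin{theorem}\label{thm:lower}
Let $N\to\infty$ and $2\le D\le N^{1/5}$. Consider a randomized algorithm that reads $Y$ and makes fewer than $\lfloor e^{(D-1)/128}\rfloor$ adaptive, exact evaluations of $f$. There are an admissible $(X,W)$ with $\sum_eX_e^4\le1$, a value $\tau\in\{0,1\}$, and a polynomial $f$ of degree at most $D$ with the following properties. The mean squared error of $f$ is $o(1)$ under both $G$ and $W^\flat$, and that of the algorithm under $W$ is at least $\frac14-o(1)$.
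\end{theorem}

\noindent\textbf{Spiked Matrices:} Let $\pi$ be a distribution on a bounded interval $[-K,K]$, let $\Theta\sim\pi$, and normalize $\E\Theta^2=1$. For a constant $\theta>0$ we observe
\begin{equation}\label{eq:wigner}
Y_{ij}=\frac{\theta}{\sqrt n}\,x_ix_j+W_{ij},\qquad 1\le i<j\le n,
\end{equation}
where, given $x$, the noise is as in Problem~\ref{prob}. Two constants describe the Gaussian case. Put $\Gamma(s)=\E\big[\E[\Theta\mid\sqrt s\,\Theta+G]^2\big]$. Let $\qa=0$ if $\E\Theta=0$ and $\theta\le1$, and otherwise let $\qa$ be the smallest positive solution of $q=\Gamma(\theta^2q)$. Bayes-optimal approximate message passing (AMP) has error $1-\qa^2$ \cite{MV21,FJSW26}. The posterior mean has error $1-\qi^2$, where $\qi$ is recalled in Theorem~\ref{thm:LM}.

\begin{theorem}\label{thm:wigner}
Fix $\pi$ and $\theta$.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is a polynomial-time algorithm with the following guarantee. For every sequence $x\in[-K,K]^n$ whose empirical distributions converge weakly to $\pi$, its output $\hat M$ satisfies
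\[
\limsup_{n\to\infty}\ \sup_{W}\ n^{-2}\,\E\|\hat M-xx^\top\|_F^2\le1-\qa^2+\eps .
\]
\item[(b)] Let the $x_i$ be drawn independently from $\pi$. For all but countably many $\theta$,
\[
\lim_{n\to\infty}\ \inf_{\hat M}\ \sup_W\ n^{-2}\,\E\|\hat M-xx^\top\|_F^2=1-\qi^2 .
\]
\end{enumerate}
The suprema are over all noise distributions allowed in \eqref{eq:wigner}.
\end{theorem}

At $\theta=1+\delta$, the estimator of \cite{DHS20} is shown to have correlation $\delta^{O(1)}$, under a weaker restriction on $\|x\|_\infty$ than ours, and its authors ask for the optimal guarantee. Theorem~\ref{thm:wigner} answers this in matrix error for bounded priors. Whenever $\qa=\qi$, our algorithm is minimax optimal up to $\eps$ among all estimators. This is the case for the uniform prior on $\{\pm1\}$ at every $\theta$, where PCA is suboptimal above the threshold even in Gaussian noise \cite[Section~2.3]{LM19}. In the remaining cases, Fu, Jones, Sohn and Wein \cite{FJSW26} show for almost every $\theta$ that no polynomial of degree $o(n)$ beats $1-\qa^2$, even in Gaussian noise. See also \cite{MW22,Li26}.

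\medskip\noindent\textbf{Spiked Tensors:} For a bounded spike of order $p$, the condition $\kappa=O(1)$ covers all signal strengths up to the scale $n^{-p/4}$ at which polynomial-time algorithms start to succeed. Low-degree algorithms for Gaussian tensor PCA therefore transfer to heavy-tailed noise, in both the polynomial and the subexponential regime. They also transfer to sparse noisy $p$-XOR. We state this as Corollary~\ref{cor:tensor}.

\subsection{Our Techniques}

We start from an observation of \cite{DHS20}: the risk of a \emph{multilinear} polynomial depends on only two moments of the noise. We show that any estimator can be made multilinear at almost no cost in risk, and that for low-degree polynomials this can be done efficiently.

\medskip\noindent\textbf{Making an estimator multilinear:} Define
\begin{equation}\label{eq:L}
Lf(y)=\E_G\Big[f(G)\prod_{e}(1+y_eG_e)\Big].
\end{equation}
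This is the multilinear part of the Hermite expansion of $f$. For one entry, $Lf$ is an affine function whose slope is the derivative of $\mu\mapsto\E f(\mu+G)$ at zero. The Cram\'er--Rao inequality says that the variance of $f$ is at least the square of this slope, which in turn bounds the variance of $Lf(Y)$. We write this comparison as a bound on an operator norm, so that it tensorizes over all entries. A similar mechanism appears in the $\chi^2$ description of less noisy channels \cite{MP18}.

\medskip\noindent\textbf{Efficient evaluation:} Sampling \eqref{eq:L} directly has enormous variance, and expanding it costs $N^D$. Instead we color the entries randomly with $D$ colors. For each set $J$ of colors, we keep only the entries with a color in $J$, rescale them, add a common Gaussian vector, and evaluate $f$. A signed sum over $J$ cancels every term containing a square of an entry of $Y$. Color coding is due to \cite{AYZ95} and was used for specific estimators in \cite{HS17,DHS20}. The signed sum is the classical polar form \cite{Ram89}, and related formulas are used in parameterized counting \cite{Pra19}.

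The difficulty is the variance. The individual evaluations can be as large as $N^{\Omega(D)}$, since $f$ is called on inputs where it has no guarantee. We show that their signed sum nevertheless has variance at most $C^D$ times the risk of $f$. The reason is that it maps the components of $f$, in a decomposition adapted to the unknown $X$, to orthogonal random variables.

\medskip\noindent\textbf{Relationship to universality and to average-case reductions:} For a fixed smooth noise channel, the mutual information of a spiked matrix depends only on the Fisher information \cite{KXZ16}, and Gaussian noise is known to be the hardest for spike detection among regular noise distributions \cite{PWBM18}. Kunisky \cite{Kun20,Kun24} compares low-degree likelihood ratios across channels for general signals. These comparisons do not convert algorithms. Universality theorems such as \cite{BLM15} show that an algorithm works unchanged under stronger tail assumptions, which is false with two moments. Bresler and Harbuzova \cite{BH26} reduce noisy XOR to tensor PCA in total variation. Their reductions apply to arbitrary algorithms, but they lower the order of the tensor and do not track constant factors.

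\subsection{Organization}

Section~\ref{sec:general} proves Theorems~\ref{thm:sub}, \ref{thm:gauss} and~\ref{thm:lower}. Sections~\ref{sec:matrix} and~\ref{sec:tensor} treat matrices and tensors. Appendix~\ref{app:one} contains a one-dimensional calculation, and Appendix~\ref{app:amp} constructs the Gaussian polynomial used for spiked matrices.

\section{Algorithms for general additive model}\label{sec:general}

We write $\gamma$ for the standard Gaussian measure in any dimension and $\varphi$ for its density on $\R$. For $S\subseteq[N]$, let $y^S=\prod_{e\in S}y_e$ and $\partial_S=\prod_{e\in S}\partial_e$. The lemmas are stated for scalar functions. They extend to vector-valued functions by summing over coordinates.

\subsection{Guarantee of the multilinear estimator}

\begin{definition}[Light-tailed comparison noise]
For small $\mu\ne0$, put $\beta=1/(4|\mu|)$ and
\[
\psi_\mu(z)=\frac{\max(-\beta,\min(z,\beta))}{\Pr[|G|\le\beta]} .
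\]
Put $\psi_0(z)=z$. Let $Q_\mu$ have density $(1+\mu\psi_\mu)\varphi$, and let $P_\mu=\mathcal N(\mu,1)$. Define $Q_X=\bigotimes_eQ_{X_e}$ and $P_X=\bigotimes_eP_{X_e}$. The noise $W^\flat$ is given by $X+W^\flat\sim Q_X$.
\end{definition}

The function $\psi_\mu$ is odd, $|\mu\psi_\mu|\le\frac12$, and $\E G\psi_\mu(G)=\E\psi_\mu'(G)=1$. So $Q_\mu$ is a probability measure with mean $\mu$ and second moment $1$, and $W^\flat$ has the properties claimed in Theorem~\ref{thm:sub}. Our first main lemma does not involve the degree.

\begin{lemma}\label{lem:risk}
Let $(X,W)$ be admissible and let $h:\R^N\to\R$ be measurable with at most polynomial growth. Then
\[
\E\,Lh(Y)^2\le\Big(1+\frac1N\Big)\E_{Q_X}h^2
\qquad\text{and}\qquad
\E\,Lh(Y)^2\le\exp\Big(2\sum_eX_e^4\Big)\E_{P_X}h^2 .
\]
\end{lemma}

For a function $h$ of one variable, define
\[
\fa_\mu h=\E[h(G)(1+\mu G)],\qquad \fb h=\E[h(G)G].
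\]
Also put $\delta_\mu=2\|G-\psi_\mu(G)\|_{L^4}^2$. We prove the following bounds in Appendix~\ref{app:one}.

\begin{lemma}\label{lem:one}
If $|\mu|$ is at most a small absolute constant and $\sigma^2\le1-6\mu^2$, then
\begin{align}
(\fa_\mu h)^2+\sigma^2(\fb h)^2&\le(1+\delta_\mu)\E_{Q_\mu}h^2,\label{eq:one1}\\
(\fa_\mu h)^2+\tfrac14\E_\gamma(h-\fa_\mu h)^2&\le(1+\delta_\mu)\E_{Q_\mu}h^2,\label{eq:one2}\\
(\fa_\mu h)^2+\sigma^2(\fb h)^2&\le e^{2\mu^4}\E_{P_\mu}h^2,\label{eq:one3}\\
\E_{P_\mu}(dQ_\mu/dP_\mu)^2&\le e^{2\mu^4}.\label{eq:one4}
\end{align}
\end{lemma}

Gaussian tail bounds give $\delta_\mu\le e^{-c/\mu^2}$ for small $\mu$ and an absolute $c>0$. We choose $c_0$ so small that, for admissible $X$, Lemma~\ref{lem:one} applies to every entry and $\delta_{X_e}\le N^{-3}$. Then
\begin{equation}\label{eq:prod}
\prod_e(1+\delta_{X_e})\le1+1/N .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:risk}]
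Let $\sigma_e^2=\E W_e^2$. In \eqref{eq:L}, write $1+Y_eG_e=(1+X_eG_e)+W_eG_e$ and expand the product. The variables $W^T$, $T\subseteq[N]$, are orthogonal, so
\[
\E\,Lh(Y)^2=\sum_{T\subseteq[N]}\Big(\prod_{e\in T}\sigma_e^2\Big)\Big(\E\Big[h(G)\,G^T\prod_{e\notin T}(1+X_eG_e)\Big]\Big)^2
=\Big\|\Big(\bigotimes_e\Lambda_e\Big)h\Big\|^2,
\]
where $\Lambda_e=(\fa_{X_e},\sigma_e\fb)$ maps functions of one variable to $\R^2$. Inequalities \eqref{eq:one1} and \eqref{eq:one3} bound the squared norm of $\Lambda_e$ on $L^2(Q_{X_e})$ and on $L^2(P_{X_e})$. The norm of a tensor product of Hilbert space operators is the product of their norms. With \eqref{eq:prod}, this gives both claims.
\end{proof}

\subsection{Evaluation via color coding and polarization}

\begin{algo}\label{alg}
Given $Y$, $D$, an oracle for $f$ and a number $R$, repeat the following $R$ times independently and return the average of the results.
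\begin{enumerate}
\item Sample a uniform coloring $c:[N]\to[D]$ and a standard Gaussian vector $G\in\R^N$.
\item For $J\subseteq[D]$, let $Y_J$ agree with $Y$ on the entries with $c(e)\in J$ and be zero elsewhere.
\item Compute
\[
\Phi[f]=\frac1{D!}\sum_{\emptyset\ne J\subseteq[D]}(-1)^{D-|J|}\,|J|^D\,f\Big(G+\frac{D}{|J|}\,Y_J\Big).
\]
\end{enumerate}
\end{algo}

Call $S\subseteq[N]$ \emph{colorful} if $c$ is injective on $S$. A set of size $k\le D$ is colorful with probability $1/w_k$, where $w_k=D^k(D-k)!/D!\le D^D/D!\le e^D$.

\begin{lemma}\label{lem:polar}
For every polynomial $h$ of degree at most $D$,
\begin{equation}\label{eq:polar}
\Phi[h]=\sum_{S\text{ colorful}}w_{|S|}\,Y^S\,\partial_Sh(G).
\end{equation}
In particular, $\Phi$ fixes constants and $\E[\Phi[h]\mid Y]=Lh(Y)$.
\end{lemma}

\begin{proof}
Expand each evaluation in a Taylor series at $G$. Take a multi-index $\alpha$ with $|\alpha|=k\le D$, and let $I$ be the set of colors on its support. The term $Y^\alpha\partial^\alpha h(G)/\alpha!$ receives the coefficient
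\[
\frac{D^k}{D!}\sum_{J\supseteq I}(-1)^{D-|J|}|J|^{D-k}.
\]
The set $J=\emptyset$ occurs here only for $k=0$, when it contributes zero. The sum is a finite difference of order $D-|I|$ of the function $t\mapsto t^{D-k}$. Since $|I|\le k$, it vanishes unless $|I|=k$, and then it equals $(D-k)!$. The condition $|I|=k$ says that $\alpha$ is the indicator of a colorful set. This proves \eqref{eq:polar}.

Averaging over $c$ and $G$ gives $\sum_SY^S\E\partial_Sh(G)$, because $\partial_Sh=0$ for $|S|>D$. Gaussian integration by parts gives $\E\partial_Sh(G)=\E[h(G)G^S]$, so the average is $Lh(Y)$.
\end{proof}

Our second main lemma bounds the second moment of one repetition.

\begin{lemma}\label{lem:var}
If $(X,W)$ is admissible and $h$ has degree at most $D$, then $\E\,\Phi[h]^2\le2\cdot120^D\,\E_{Q_X}h^2$.
\end{lemma}

\begin{proof}
Let $A_e$ be the operator that applies $\fa_{X_e}$ to the variable $z_e$. On polynomials, it applies $1+X_e\partial_e$ and then integrates $z_e$ against $\gamma$. The $A_e$ commute, satisfy $A_e^2=A_e$, and do not increase the degree.

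The triples $(G_e,Y_e,c(e))$ are independent over $e$. Let $\E_e$ denote the expectation over one triple. We claim that
\begin{equation}\label{eq:commute}
\E_e\,\Phi[h]=\Phi[A_eh].
\end{equation}
Fix a colorful set $S\not\ni e$ of size $k$, and consider the terms of \eqref{eq:polar} indexed by $S$ and by $S\cup\{e\}$. If $k<D$, the second set is colorful with probability $(D-k)/D$, and $w_{k+1}(D-k)/D=w_k$. The two terms together therefore have expectation
\[
w_kY^S\,\E_e\big[(1+X_e\partial_e)\partial_Sh(G)\big]=w_kY^S\,\partial_S(A_eh)(G).
\]
If $k=D$, the same formula holds because $\partial_e\partial_Sh=0$. Summing over $S$ proves \eqref{eq:commute}, since $A_eh$ does not depend on $z_e$.

Now decompose $h$ in the manner of Efron and Stein \cite{ES81}:
\[
h=\sum_{T\subseteq[N]}h_T,\qquad h_T=\prod_{e\in T}(\mathrm{Id}-A_e)\prod_{e\notin T}A_e\,h .
\]
The polynomial $h_T$ has degree at most $D$ and involves only the variables in $T$. It vanishes if $|T|>D$, since every monomial of $h$ then misses a variable of $T$. By \eqref{eq:polar}, $\Phi[h_T]$ depends only on the triples indexed by $T$. By \eqref{eq:commute}, $\E_e\Phi[h_T]=0$ for each $e\in T$. Hence the variables $\Phi[h_T]$ are pairwise orthogonal.

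For $h_T$, the sum \eqref{eq:polar} has at most $2^D$ nonzero terms. Since $\E Y_e^2\le1$, Cauchy--Schwarz gives
\[
\E\,\Phi[h_T]^2\le2^De^{2D}\sum_{S\subseteq T}\E_\gamma(\partial_Sh_T)^2\le(4e^2)^D\,\E_\gamma h_T^2 .
\]
For the last step, expand $h_T$ in orthonormal Hermite polynomials. The sum over $S$ multiplies the squared coefficient of index $\alpha$ by $\prod_e(1+\alpha_e)\le2^D$.

Finally, \eqref{eq:one2} bounds the norm of the map $h\mapsto(\fa_\mu h,\frac12(h-\fa_\mu h))$ from $L^2(Q_\mu)$ to $\R\oplus L^2(\gamma)$. Taking the tensor product of these maps and using \eqref{eq:prod}, we get
\[
\sum_T4^{-|T|}\E_\gamma h_T^2\le2\E_{Q_X}h^2 .
\]
Only sets with $|T|\le D$ contribute. Thus $\E\Phi[h]^2\le2(16e^2)^D\E_{Q_X}h^2$, and $16e^2<120$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sub} and~\ref{thm:gauss}]
Put $F=f-\tau$. Given $Y$, the repetitions of Algorithm~\ref{alg} are independent with mean $Lf(Y)$. Both $L$ and $\Phi$ fix constants, so Lemma~\ref{lem:var} gives
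\begin{equation}\label{eq:split}
\E\|\hat f-\tau\|^2\le\E\|LF(Y)\|^2+\frac{2\cdot120^D}{R}\,\E_{Q_X}\|F\|^2 .
\end{equation}
Take $R=\lceil2\cdot120^D/\eps\rceil$. The first bound of Lemma~\ref{lem:risk} then proves Theorem~\ref{thm:sub}, as the algorithm makes fewer than $2^DR$ calls.

For Theorem~\ref{thm:gauss}, write $F=F_1+F_2$, where $F_1$ is the projection of $F$ onto the ball of radius $r$. Then $\|F_1\|\le r$ everywhere and $\E_{P_X}\|F_2\|^2=\eta^2$. Apply the first bound of Lemma~\ref{lem:risk} to $F_1$ and the second to $F_2$. The triangle inequality gives
\[
\E\|LF(Y)\|^2\le(1+1/N)(r+e^\kappa\eta)^2 .
\]
Our bounds on $LF$ have not used the degree, so the estimator $Lf(Y)$ proves the claim about unrestricted computation.

For the second term of \eqref{eq:split} we use Gaussian hypercontractivity: $\|h\|_{L^4}^2\le3^D\|h\|_{L^2}^2$ for $h$ of degree at most $D$ \cite{OD14}. It extends to vector-valued $h$ by Minkowski's inequality. By Cauchy--Schwarz and \eqref{eq:one4},
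\[
\E_{Q_X}\|F\|^2\le e^\kappa\big(\E_{P_X}\|F\|^4\big)^{1/2}\le e^\kappa3^D(r+\eta)^2 .
\]
It now suffices to take $R=\lceil2\cdot360^De^\kappa/\eps\rceil$.
\end{proof}

\noindent\textbf{Remark:} A high-probability guarantee for $f$ is also enough. If $\Pr[\|f(X+G)-\tau\|>r]=\zeta$, then Cauchy--Schwarz and hypercontractivity give $\eta^2\le3^D\sqrt\zeta\,(r+\eta)^2$. Hence $\eta=o(r)$ whenever $\zeta=o(9^{-D})$.

\subsection{Failure of stronger reductions}

We first show that exactly Gaussian noise can be strictly easier when $\kappa$ is unbounded.

\begin{example}\label{ex:kappa}
Let $\lambda\le c_0/\sqrt{\log N}$ with $N\lambda^4\to\infty$. We test $X=0$ (target $0$) against $X\in\{\pm\lambda\}^N$ (target $1$). In Gaussian noise, $f(z)=(\|z\|^2-N)/(N\lambda^2)$ has mean squared error $O(1/(N\lambda^4))$. Now let $Y_e\in\{\pm\frac12\}$ have mean $X_e$, which is admissible. For uniformly random $X\in\{\pm\lambda\}^N$, the law of $Y$ is the same as for $X=0$. So every estimator has worst-case error at least $\frac14$.
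\end{example}

We turn to Theorem~\ref{thm:lower}. The key fact is that a few evaluations cannot isolate a multilinear monomial. It is a quantitative form of the rank argument behind the method of partial derivatives \cite{NW97,Pra19}.

\begin{lemma}\label{lem:rank}
Let $m=\lfloor e^{k/64}\rfloor$, and let $\ell$ be a linear combination of fewer than $m$ point evaluations on $\R^k$. Then
\[
\ell(t_1\cdots t_k)^2\le m^2\sum_a\ell(t_1^{a_1}\cdots t_k^{a_k})^2,
\]
where $a$ ranges over the elements of $\{0,1,2\}^k$ with at least $k/8$ zeros.
\end{lemma}

\begin{proof}
For independent uniform subsets $I,I'$ of $[k]$, the Chernoff bound gives $\Pr[|I'\setminus I|<k/8]\le e^{-k/32}$. By a union bound there are sets $I_1,\dots,I_m$ with $|I_v\setminus I_u|\ge k/8$ for all $u\ne v$. Consider the $m\times m$ matrix with entries
\[
\ell\Big(\prod_{j\in I_u}t_j\prod_{j\notin I_v}t_j\Big).
\]
Each point evaluation contributes a matrix of rank at most one, so this matrix is singular. It is therefore not strictly diagonally dominant. All its diagonal entries equal $\ell(t_1\cdots t_k)$, and each off-diagonal entry is $\ell(t^a)$ for some $a$ in the stated range. Hence $|\ell(t_1\cdots t_k)|\le m\max_a|\ell(t^a)|$.
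\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{A random instance.} Let $k=\lfloor D/2\rfloor$, $n=\lfloor N/k\rfloor$ and $\lambda=N^{-1/4}$. Note that $\lambda^2n\ge N^{0.3}$. Choose disjoint blocks $B_1,\dots,B_k$ of $n$ entries each, and set $X_e=W_e=0$ outside them. Inside the blocks let $X_e=\lambda s_e$, with independent uniform signs $s_e$. Let $Y_e=X_e/(2\lambda^2)$ with probability $2\lambda^2$, and $Y_e=0$ otherwise. The variances are at most $\frac12$, so this is admissible, and $\sum_eX_e^4\le1$.

Let $\mathcal M$ be the set of monomials $z^\alpha$ that use at most one variable from each block, with exponent $1$ or $2$. Write $|\alpha|_0$ for the number of variables used. Take a uniform bit $\tau$, independent standard Gaussians $\xi_\alpha$, and $b^2=6^{-k}/\log N$. Define $f=\tau g+h$, where
\[
g(z)=\prod_{j=1}^k\frac1{\lambda n}\sum_{e\in B_j}s_ez_e,
\qquad
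h(z)=b\sum_{\alpha\in\mathcal M}\xi_\alpha\,n^{-|\alpha|_0/2}z^\alpha .
\]
The degree of $f$ is at most $2k\le D$. Under $P_X$ or $Q_X$, the factors of $g$ are independent, with mean $1$ and variance at most $N^{-0.3}$. So $\E(g-1)^2=o(1)$. Under either measure $1+\E z_e^2+\E z_e^4\le6$, so $\E h^2\le6^kb^2=o(1)$. Thus the mean squared error of $f$, averaged over the instance, is $o(1)$.

\emph{Few evaluations reveal little of $g$.} Let $R_j$ be the support of $Y$ in $B_j$. With probability $1-o(1)$ we have $|R_j|\le3\lambda^2n$ for all $j$. Fix such a $Y$. The signs on $R_j$ are then known, and the other signs are independent and uniform. So the conditional second moment matrix of $(s_e/(\lambda n))_{e\in B_j}$ is dominated by the diagonal matrix with entries
\[
\omega_e=\frac{|R_j|}{(\lambda n)^2}\quad(e\in R_j),\qquad \omega_e=\frac1{(\lambda n)^2}\quad(e\in B_j\setminus R_j).
\]
These satisfy $\omega_e\le3/n$ and $\sum_{e\in B_j}\omega_e\le9\lambda^2+1/(\lambda^2n)\le N^{-1/4}$ for large $N$.

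Let $\ell$ be a fixed combination of fewer than $m=\lfloor e^{k/64}\rfloor$ evaluations. The blocks are independent, so
\begin{align}
\E[\ell(g)^2\mid Y]&\le\sum_{e_1\in B_1,\dots,e_k\in B_k}\omega_{e_1}\cdots\omega_{e_k}\,\ell(z_{e_1}\cdots z_{e_k})^2\notag\\
&\le m^2\,3^kN^{-k/32}\sum_{\alpha\in\mathcal M}n^{-|\alpha|_0}\ell(z^\alpha)^2.\label{eq:hide}
\end{align}
In the second line we applied Lemma~\ref{lem:rank} to each tuple. We then summed over $e_j$ in each of the at least $k/8$ blocks with exponent zero, and used $\omega_e\le3/n$ in the other blocks.

\emph{Adaptive queries.} Use the basis $(b\,n^{-|\alpha|_0/2}z^\alpha)_{\alpha\in\mathcal M}$. In it, $f$ has coordinates $\xi+\tau\mathbf g$, where $\mathbf g$ represents $g$, and an evaluation is an inner product with a known vector. The algorithm makes fewer than $m$ queries. Fix its internal randomness, and orthonormalize the query vectors as they arrive, skipping those in the span of earlier ones. This gives unit vectors $u_1,u_2,\dots$, and the transcript is equivalent to the sequence $\langle u_i,\xi+\tau\mathbf g\rangle$.

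Given $X$, $Y$, $\tau$ and the earlier answers, the $i$th of these numbers has law $\mathcal N(\tau\langle u_i,\mathbf g\rangle,1)$. Given $X$ and $Y$, the Kullback--Leibler divergence of the transcript for $\tau=0$ from that for $\tau=1$ is therefore $\frac12\E_{\tau=0}\sum_i\langle u_i,\mathbf g\rangle^2$. When $\tau=0$, the $u_i$ are independent of $X$ given $Y$. For the functional represented by a unit vector, the last sum in \eqref{eq:hide} equals $b^{-2}$. The divergence, averaged over $X$ given $Y$, is thus at most
\[
m^3\,18^kN^{-k/32}\log N\le(36N^{-1/32})^k\log N=o(1).
\]
By Pinsker's inequality, the views of the algorithm for $\tau=0$ and $\tau=1$ have total variation distance $o(1)$. So its average squared error is at least $\frac14-o(1)$, even after we clip its output to $[0,1]$, which can only help it. By Markov's inequality, $f$ has error $o(1)$ under both $P_X$ and $Q_X$ on all but an $o(1)$ fraction of the instances $(X,\tau,f)$. The clipped loss is at most $1$, so one of these instances has all the required properties.
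\end{proof}

\section{Algorithms for general spiked matrix model}\label{sec:matrix}

By Theorem~\ref{thm:gauss}, it remains only to argue about Gaussian noise. We need the following polynomial form of AMP with spectral initialization, which we prove in Appendix~\ref{app:amp}.

\begin{lemma}\label{lem:amp}
Let $x$ be as in Theorem~\ref{thm:wigner}(a), and let $0<q<\qa$. There are $\theta_1<\theta$ and a random polynomial map $f$ of degree $O(\log n)$, not depending on $x$, that can be sampled and evaluated in time $n^{O(1)}$ and has the following property. For $X=(\theta_1x_ix_j/\sqrt n)_{i<j}$,
\[
\E\Big(\|f(X+G)-xx^\top/n\|_F-\sqrt{1-q^2}\Big)_+^2\to0 .
\]
\end{lemma}

We also use the solution of the Gaussian model.

\begin{theorem}[Theorems 1 and 2 of \cite{LM19}]\label{thm:LM}
Let the $x_i$ be independent with law $\pi$, and let the noise in \eqref{eq:wigner} be standard Gaussian. For all but countably many $\theta$, the function
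\[
q\mapsto-\frac{\theta^2q^2}4+\E\log\int\exp\Big(\theta\sqrt q\,Gy+\theta^2q\,\Theta y-\frac{\theta^2q}2y^2\Big)\,d\pi(y)
\]
has a unique maximizer $\qi(\theta)$ on $[0,\infty)$, and the minimum mean squared error per entry of $xx^\top$ tends to $1-\qi(\theta)^2$. Moreover, a posterior sample $x'$ satisfies $\langle x,x'\rangle^2/n^2\to\qi(\theta)^2$ in $L^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:wigner}]
For $\theta_1<\theta$, the data $(\theta_1/\theta)Y$ have signal $X=(\theta_1x_ix_j/\sqrt n)_{i<j}$ and noise variance at most $(\theta_1/\theta)^2$. They are admissible for large $n$, and $\sum_eX_e^4\le\theta^4K^8$. We use the target $\tau=xx^\top/n$ and multiply the resulting estimate by $n$.

(a) If $\qa=0$, output zero. Otherwise sample $f$ from Lemma~\ref{lem:amp}, apply Theorem~\ref{thm:gauss} with $r^2=1-q^2$ and accuracy $1/n$, and average over $f$. The error is at most $1-q^2+o(1)$, uniformly over the noise. The running time is $C^{O(\log n)}n^{O(1)}=n^{O(1)}$. Now take $q$ close to $\qa$.

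(b) The lower bound follows from Theorem~\ref{thm:LM}, because Gaussian noise is allowed. For the upper bound, let $\theta_1<\theta$ both be non-exceptional, and put $q=\qi(\theta_1)$. Let $f$ be the posterior mean of $\tau$ in the Gaussian model with parameter $\theta_1$. This is a bounded function. With independent posterior samples $x',x''$,
\[
\|f(X+G)-\tau\|_F^2=n^{-2}\,\E\big[\langle x',x''\rangle^2-2\langle x,x'\rangle^2+\|x\|^4\ \big|\ x,G\big].
\]
The pair $(x',x'')$ has the same law as $(x,x')$, so this loss tends to $1-q^2$ in $L^1$. For each $x$, apply the unrestricted form of Theorem~\ref{thm:gauss} with $r^2=1-q^2$, and average over $x$. The estimator $Lf$ has error at most $1-q^2+o(1)$, uniformly over the noise.

Finally, let $\theta_1\uparrow\theta$. The maximizers $\qi(\theta_1)$ lie in $[0,1]$, the function in Theorem~\ref{thm:LM} is jointly continuous, and its maximizer at $\theta$ is unique. Hence $\qi(\theta_1)\to\qi(\theta)$.
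\end{proof}

\section{Algorithms for general spiked tensor model}\label{sec:tensor}

Fix $p\ge3$ and $K$. Let $X$ consist of the entries of $\lambda x^{\otimes p}$, or of those entries with strictly increasing indices, where $x\in[-K,K]^n$. The value $x=0$ is allowed, so detection is included.

In \emph{noisy $p$-XOR}, $x\in\{\pm1\}^n$, and each $p$-subset $e$ of $[n]$ is observed independently with probability $\rho$. An observed subset carries an independent label $b_e\in\{\pm1\}$ with mean $\delta\prod_{i\in e}x_i$. The null model, with uniform labels, corresponds to $x=0$.

\begin{corollary}\label{cor:tensor}
Let $\lambda=O(n^{-p/4})$. Suppose that a degree-$D$ polynomial map, computable in time $T$, has mean squared error at most $\Delta$ in Gaussian noise for all $x$ in some class. Then there is an algorithm running in time $2^{O(D)}n^{O(1)}T$ whose error on that class is $O(\Delta)$, and at most $(1+o(1))\Delta$ if $\lambda=o(n^{-p/4})$, in each of the following models:
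\begin{enumerate}
\item[(i)] the spiked tensor model with any admissible noise;
\item[(ii)] noisy $p$-XOR with $\rho\delta^2/(1+5\rho\delta^2)=\lambda^2$, where $X$ is indexed by $p$-subsets.
\end{enumerate}
Without the running time bound, the same holds for every estimator of at most polynomial growth.
\end{corollary}

\begin{proof}
We have $\sum_eX_e^4\le\lambda^4n^pK^{4p}$. Part (i) is Theorem~\ref{thm:gauss} with $r=0$ and $\eps=1/n$. For (ii), set $Y_e=\lambda b_e/(\rho\delta)$ if $e$ is observed and $Y_e=0$ otherwise. Then $\E Y_e=X_e$ and $\E Y_e^2=\lambda^2/(\rho\delta^2)=1-5\lambda^2$. This is admissible, so (i) applies.
\end{proof}

The range $\lambda=o(n^{-p/4})$ includes the information-theoretic scale $n^{-(p-1)/2}$. There, the minimax error under admissible noise is at most $1+o(1)$ times the Gaussian one, for every bounded target and every class of bounded spikes.

\section{Conclusion}

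For weak signals and squared loss, two moments of the noise suffice to match every low-degree algorithm for light-tailed noise. The black-box cost is $2^{\Theta(D)}$ evaluations. For spiked matrices, this carries both the exact minimax error and the AMP error over to heavy-tailed noise.

Our reduction does not apply directly to algorithms such as semidefinite programs. By Theorem~\ref{thm:lower}, a reduction for all polynomial-time algorithms would have to use the structure of the signal or look inside the algorithm. It would be interesting to know whether one exists for rank-one spikes. We also do not know whether the condition $\|X\|_\infty\le c_0/\sqrt{\log N}$ in Theorem~\ref{thm:sub} can be relaxed to $\|X\|_\infty=o(1)$.

\appendix

\section{Proof of Lemma~\ref{lem:one}}\label{app:one}

Write $\psi=\psi_\mu(G)$, $\omega=1+\mu\psi\in[\frac12,\frac32]$, $m=\E_{Q_\mu}h$ and $V=\Var_{Q_\mu}h$. Expectations without a subscript are over $G$, and $h$ stands for $h(G)$.

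\medskip\noindent\emph{Proof of \eqref{eq:one1}.} We have $\fa_\mu h-m=\mu\E[(h-m)(G-\psi)]$. By Cauchy--Schwarz with weight $\omega$,
\[
(\fa_\mu h-m)^2\le\mu^2V\,\E[(G-\psi)^2/\omega]\le\delta_\mu\mu^2V .
\]
Hence
\begin{equation}\label{eq:abound}
(\fa_\mu h)^2\le\big(|m|+\sqrt{\delta_\mu}\,|\mu|\sqrt V\big)^2\le(1+\delta_\mu)(m^2+\mu^2V).
\end{equation}
In the same way, $(\fb h)^2=(\E[(h-m)G])^2\le V\,\E[G^2/\omega]$. Since $\psi_\mu$ is odd, for small $\mu$ we have
\[
\E\frac{G^2}{\omega}=\E\frac{G^2}{1-\mu^2\psi^2}\le1+\frac43\mu^2\E[G^2\psi^2]\le1+5\mu^2 .
\]
Now \eqref{eq:one1} follows from \eqref{eq:abound} and the inequality $\mu^2+(1-6\mu^2)(1+5\mu^2)\le1$.

\medskip\noindent\emph{Proof of \eqref{eq:one2}.} We have $\fa_\mu h=\E h+\mu\,\fb h$ and $(\fb h)^2\le\Var_\gamma h\le\E(h-m)^2\le2V$. Therefore
\[
\E(h-\fa_\mu h)^2=\Var_\gamma h+\mu^2(\fb h)^2\le2(1+\mu^2)V .
\]
Together with \eqref{eq:abound}, this gives \eqref{eq:one2} when $\mu^2\le\frac13$.

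\medskip\noindent\emph{Proof of \eqref{eq:one3}.} In $L^2(P_\mu)$, the functionals $\fa_\mu$ and $\sigma\fb$ are the inner products with
\[
u(z)=(1+\mu z)e^{-\mu z+\mu^2/2}\qquad\text{and}\qquad v(z)=\sigma ze^{-\mu z+\mu^2/2}.
\]
The best constant in \eqref{eq:one3} is the top eigenvalue of their Gram matrix. Completing the square shows that this matrix is
\[
e^{\mu^2}\begin{pmatrix}1-\mu^2+\mu^4&\sigma\mu^3\\ \sigma\mu^3&\sigma^2(1+\mu^2)\end{pmatrix}
\preceq e^{\mu^2}\begin{pmatrix}1-\mu^2+2\mu^4&0\\0&\sigma^2(1+2\mu^2)\end{pmatrix}
\preceq e^{2\mu^4}\,\mathrm{Id}.
\]
The first inequality uses $2|\sigma\mu^3st|\le\mu^4s^2+\sigma^2\mu^2t^2$.

\medskip\noindent\emph{Proof of \eqref{eq:one4}.} Since $\E_{P_\mu}u=1$, the Gram matrix gives $\E_{P_\mu}(u-1)^2\le e^{\mu^4}-1$. By Cauchy--Schwarz,
\[
\E_{P_\mu}\Big(\frac{dQ_\mu}{dP_\mu}-u\Big)^2=\mu^2\E\big[(G-\psi)^2e^{-\mu G+\mu^2/2}\big]\le\mu^2\delta_\mu=o(\mu^4).
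\]
The triangle inequality gives $\E_{P_\mu}(dQ_\mu/dP_\mu-1)^2\le2\mu^4$ for small $\mu$, which implies \eqref{eq:one4}.\qed

\section{Spiked matrix model with Gaussian noise}\label{app:amp}

Polynomials attaining the AMP error in Gaussian noise were constructed in \cite{MW22,FJSW26}. We also need fast evaluation and concentration of the loss, so we give a direct construction from standard ingredients. A GOE matrix here is symmetric, with independent $\mathcal N(0,1)$ entries above the diagonal and $\mathcal N(0,2)$ entries on it. Statements about $L^r$ are meant for every fixed $r<\infty$.

\subsection{A self-avoiding form of message passing}

Let $A=\theta_0xx^\top/\sqrt n+\Xi$, where $\Xi$ is GOE. Fix polynomials $\phi_0,\dots,\phi_T$ and a starting vector $w\in\R^n$. For $R\subseteq[n]$ and $i\notin R$, define
\begin{equation}\label{eq:cavity}
h_i^{0,R}=w_i,\qquad h_i^{t+1,R}=\frac1{\sqrt n}\sum_{j\notin R\cup\{i\}}A_{ij}\,\phi_t\big(h_j^{t,R\cup\{i\}}\big).
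\end{equation}
The value $h_i^{t,R}$ does not involve the rows or columns of $A$ indexed by $R$.

\begin{lemma}[State evolution]\label{lem:se}
Let $w=bx+cg$, where $b,c$ are constants and $g$ is a standard Gaussian vector independent of $A$. Define $H_t=a_t\Theta+\sigma_tG$ by $a_0=b$, $\sigma_0=|c|$ and
\[
a_{t+1}=\theta_0\E[\Theta\phi_t(H_t)],\qquad\sigma_{t+1}^2=\E\phi_t(H_t)^2 .
\]
Then $\frac1n\sum_iF(x_i,h_i^{t,\emptyset})\to\E F(\Theta,H_t)$ in $L^r$, for every $t\le T$ and every polynomial $F$.
\end{lemma}

\begin{proof}
Let $u_j=\phi_t(h_j^{t,R\cup\{i\}})$ for $j\notin R\cup\{i\}$, and $u_j=0$ otherwise. Then
\begin{equation}\label{eq:row}
h_i^{t+1,R}=\theta_0x_i\frac{\langle x,u\rangle}n+\frac{\langle\Xi_i,u\rangle}{\sqrt n},
\end{equation}
and the row $\Xi_i$ is independent of $u$. So the $L^r$ norm of \eqref{eq:row} is at most a constant times that of $\|u\|/\sqrt n$. By induction on $t$, all $h_i^{t,R}$ are bounded in $L^r$, uniformly in $n$, $i$ and $R$.

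Next, $h_i^{t,R}-h_i^{t,R\cup\{k\}}=O(n^{-1/2})$ in $L^r$, uniformly over $k\notin R\cup\{i\}$. This is trivial for $t=0$. At time $t+1$ the difference has the form \eqref{eq:row}, with a vector whose $k$th coordinate is $O(1)$ in $L^r$. Its other coordinates are $O(n^{-1/2})$ in $L^r$, by induction and H\"older's inequality. The claim follows.

We now prove the lemma by induction. The case $t=0$ is the law of large numbers. Assume it for $t$ and fix $i\ne k$. Put $u_j=\phi_t(h_j^{t,\{i,k\}})$ for $j\notin\{i,k\}$ and $u_i=u_k=0$. By the induction hypothesis and the previous paragraph,
\[
\theta_0\langle x,u\rangle/n\to a_{t+1}\qquad\text{and}\qquad\|u\|/\sqrt n\to\sigma_{t+1}
\]
in $L^r$, uniformly in $i,k$. Given $u$, the variables $\langle\Xi_i,u\rangle$ and $\langle\Xi_k,u\rangle$ are independent with law $\mathcal N(0,\|u\|^2)$. Apply \eqref{eq:row} to $h_i^{t+1,\{k\}}$ and $h_k^{t+1,\{i\}}$. It shows that $(h_i^{t+1,\emptyset},h_k^{t+1,\emptyset})$ is within $o(1)$ in $L^r$ of a pair of independent Gaussians, with means $a_{t+1}x_i$ and $a_{t+1}x_k$ and variance $\sigma_{t+1}^2$. So the empirical average at time $t+1$ has the claimed limiting mean and vanishing variance. Its moments are bounded, so it converges in every $L^r$.
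\end{proof}

\subsection{Proof of Lemma~\ref{lem:amp}}

\noindent\emph{Parameters.} Since $\qa>0$, either $\E\Theta\ne0$ or $\theta>1$. The function $\Gamma$ is continuous and nondecreasing. Comparison with constant and linear estimators gives $\Gamma(s)\ge\max\{(\E\Theta)^2,s/(1+s)\}$. Hence $\Gamma(\theta_0^2y)>y$ for all small $y>0$, uniformly for $\theta_0$ near $\theta$. By the definition of $\qa$ and compactness, we can choose $\theta_0<\theta_1<\theta$ such that
\begin{equation}\label{eq:nofix}
\Gamma(\theta_0^2y)>y\qquad\text{for all }0<y\le q,
\end{equation}
with $\theta_0>1$ if $\E\Theta=0$.

\medskip\noindent\emph{Two independent copies.} We first assume that the input is a full matrix $Z=\theta_1xx^\top/\sqrt n+\mathrm{GOE}$, and remove the diagonal at the end. We use Gaussian cloning, as in \cite{BBH18}. Let $\nu=\theta_0/\theta_1$ and $\nu'=\sqrt{1-\nu^2}$. Sample a GOE matrix $U$ and an antisymmetric matrix $U'$ with independent standard Gaussian entries above the diagonal. Set
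\[
A=\nu Z+\nu'U,\qquad B=(\nu'Z-\nu U+U')/\sqrt2 .
\]
These matrices are independent. The matrix $A$ is as in Lemma~\ref{lem:se}. The matrix $B$ equals $\theta_2xx^\top/\sqrt n$ plus a matrix of independent standard Gaussians, where $\theta_2=\nu'\theta_1/\sqrt2$.

\medskip\noindent\emph{Initialization.} If $\E\Theta\ne0$, let $v=\mathbf 1/\sqrt n$. Otherwise let $v$ be a unit top eigenvector of $A$. In that case we use the BBP theorem \cite{BGN11}. It states that, in probability, the top eigenvalue of $A/\sqrt n$ tends to $\theta_0+1/\theta_0>2$, the other eigenvalues lie in $[-2-o(1),2+o(1)]$, and $\langle v,x\rangle^2/n\to1-\theta_0^{-2}$.

Our final estimator will be even in $v$, so in the analysis we may assume $\langle v,x\rangle\ge0$. Then
\[
Bv=\frac{\theta_2\langle v,x\rangle}{\sqrt n}\,x+g,
\]
where $g$ is standard Gaussian and independent of $A$. The coefficient of $x$ is bounded and converges in probability to a constant $a>0$.

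If $\pi$ is symmetric, put $w=Bv$. Otherwise, let $k$ be the least odd integer with $\E\Theta^k\ne0$. It exists because a bounded law is determined by its moments. Put
\[
w=\Big(\frac1{n\,a^k\E\Theta^k}\sum_i(Bv)_i^k\Big)Bv .
\]
This vector is even in $v$. The scalar factor tends to $1$ in $L^r$, since $\E(a\Theta+G)^k=a^k\E\Theta^k$. In both cases $w=b_nx+c_ng$, with $(b_n,c_n)\to(a,1)$ in $L^r$.

\medskip\noindent\emph{Iteration.} Consider Lemma~\ref{lem:se} with $(b,c)=(a,1)$, and put $y_t=a_t^2/(\theta_0\sigma_t)^2$. If $\phi_t$ were the posterior mean $\E[\Theta\mid H_t]$, we would have
\[
\E[\Theta\phi_t(H_t)]=\E\phi_t(H_t)^2=\Gamma(\theta_0^2y_t)=y_{t+1}.
\]
By \eqref{eq:nofix} and monotonicity, this sequence would satisfy $y_{T+1}>q$ for some finite $T$. The law of $H_t$ is subgaussian, so polynomials are dense in its $L^2$ space. By continuity of $\Gamma$, we can therefore choose polynomials $\phi_0,\dots,\phi_T$ successively so that
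\[
\Delta:=1-2\big(\E[\Theta\phi_T(H_T)]\big)^2+\big(\E\phi_T(H_T)^2\big)^2<1-q^2 .
\]
When $\pi$ is symmetric the posterior means are odd, and we choose odd polynomials.

Let $m(w)$ be the vector with entries $\phi_T(h_i^{T,\emptyset})$ given by \eqref{eq:cavity}. Lemma~\ref{lem:se} shows that
\begin{equation}\label{eq:loss}
n^{-2}\|m(w)m(w)^\top-xx^\top\|_F^2\to\Delta\quad\text{in }L^r
\end{equation}
for $w=ax+g$. Now $m(bx+cg)/\sqrt n$ is a polynomial of bounded degree in $(b,c)$. Its norm is bounded in $L^r$ at each fixed $(b,c)$, by Lemma~\ref{lem:se}. By interpolation, the same holds for its coefficients. H\"older's inequality then extends \eqref{eq:loss} to our actual starting vector $w=b_nx+c_ng$.

\medskip\noindent\emph{Removing the eigenvector.} The matrix $m(w)m(w)^\top/n$ is a polynomial of bounded degree in $(A,B,v)$, and it is even in $v$. By pairing the factors $v_i$ in each monomial, we write it as $\Psi(A,B,vv^\top)$. Here $\Psi$ is an explicit polynomial of bounded degree, with $n^{O(1)}$ terms and coefficients of size $n^{O(1)}$. If $\E\Theta\ne0$, then $v$ is constant and we take this as $f$.

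Otherwise, take disjoint closed intervals $I_0$ and $I_1$ whose interiors contain $[-2,2]$ and $\theta_0+1/\theta_0$ respectively. By the BBP theorem and Gaussian concentration of eigenvalues, with probability $1-e^{-\Omega(n)}$ the matrix $A/\sqrt n$ has one eigenvalue in $I_1$ and all others in $I_0$. Choose $\delta>0$ and an affine function $u$ with $u(I_0)\subseteq[0,\frac12-\delta]$ and $u(I_1)\subseteq[\frac12+\delta,1]$. Define
\[
\chi(t)=\sum_{j>D_0/2}\binom{D_0}{j}u(t)^j(1-u(t))^{D_0-j}.
\]
By Hoeffding's inequality, $\chi$ is within $e^{-2\delta^2D_0}$ of $0$ on $I_0$ and of $1$ on $I_1$. Everywhere, $|\chi(t)|\le(O(1+|t|))^{D_0}$. For $D_0=O(\log n)$, every fixed moment of $\|\chi(A/\sqrt n)\|_F$ is therefore $n^{O(1)}$, and the exceptional event contributes $e^{-\Omega(n)}$.

So for any constant $C'$ there is $D_0=O(\log n)$ such that $\|\chi(A/\sqrt n)-vv^\top\|_F=O(n^{-C'})$ in $L^r$. For $C'$ large enough,
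\[
f=\Psi\big(A,B,\chi(A/\sqrt n)\big)
\]
is within $o(1)$ of $\Psi(A,B,vv^\top)$ in $L^r$. Its loss therefore tends to $\Delta$ in $L^r$. For fixed $U$ and $U'$, it is a polynomial in $Z$ of degree $O(\log n)$, and it can be evaluated in polynomial time.

\medskip\noindent\emph{The diagonal.} The actual input has no diagonal, so we fill it with independent $\mathcal N(0,2)$ variables, which become part of the randomness of $f$. This shifts the mean of $Z$ by a vector of Euclidean norm at most $\theta_1K^2$. The likelihood ratio of such a shift is bounded in $L^2$. By Cauchy--Schwarz, the loss still tends to $\Delta<1-q^2$ in every $L^r$, which proves the lemma.\qed

\end{document}
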